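\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[Rational blowdowns and fillings of Seifert 3-manifolds]{Rational blowdowns and symplectic fillings of Seifert 3-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rational blowdown, Seifert $3$-manifold, symplectic filling, toric surface}

\begin{abstract}
Choi and Park showed that a minimal symplectic filling of a Seifert 3-manifold with sufficiently negative central weight comes from the minimal resolution by rational blowdowns exactly when its line arrangement has at most one multi-intersection point. We give a short proof of their theorem. Necessity follows by counting exceptional classes. Sufficiency follows from a single move, a shear of a toric fan, which undoes one rational blowdown at a time.
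\end{abstract}

\maketitle

\section{Introduction}

The link of a normal surface singularity has a canonical contact structure, which is filled by the minimal resolution. Further fillings can be made by rational blowdown \cite{FS,Par,SSW}, and one would like to know which fillings arise in this way. For lens spaces, whose fillings were classified by Lisca \cite{Lis}, Bhupal and Ozbagci \cite{BOz1} proved that all minimal fillings do. Starkston \cite{St2} found Seifert 3-manifolds for which this fails. Choi and Park treated three singular fibers in \cite{CP1}, and then obtained the general criterion \cite{CP2} that is the subject of this paper.

Let $Y=Y(-b;(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n))$ be the boundary of the star-shaped plumbing of spheres with central weight $-b$ whose $i$th arm has weights $-b_{ij}\le-2$, where $\alpha_i/\beta_i=[b_{i1},b_{i2},\dots]$. Give $Y$ its canonical contact structure, and assume $b\ge n+1$. Then $Y$ has a concave cap, which is a neighborhood of a star-shaped configuration $K$ of symplectic spheres. The central sphere $L$ of $K$ has square $+1$, and there are $d=b-1$ arms. Of these, $n$ have weights $-a_{ij}\le-2$, where $\alpha_i/(\alpha_i-\beta_i)=[a_{i1},a_{i2},\dots]$. Each of the other $b-n-1$ arms is a single $(-1)$-sphere.

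Capping a filling $W$ gives a closed manifold $M\supset K$ that blows down to $\CP^2$. The image of $K$ is an arrangement $S$ of symplectic lines. A \emph{multi-intersection point} is a point on at least three lines, and $N_S$ denotes the number of such points.

Fillings are taken with their caps attached, and up to symplectic deformation equivalence. As in \cite{CP2}, a \emph{sequence of rational blowdowns} is a sequence of minimal fillings, each obtained from the previous one by replacing a negative definite star-shaped (possibly linear) plumbing of symplectic spheres with a symplectic rational homology ball.

\begin{thm}[Choi--Park]\label{thm1}
Let $b\ge n+1$. If a minimal filling $W$ of $Y$ is obtained from the minimal resolution by a sequence of rational blowdowns, then $N_S\le1$.
\end{thm}

\begin{thm}[Choi--Park]\label{thm2}
Let $b\ge n+2$. Every minimal filling $W$ of $Y$ with $N_S\le1$ is obtained from the minimal resolution by a sequence of rational blowdowns, all along linear plumbings.
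\end{thm}

\begin{cor}[Choi--Park]\label{cor}
If $b\ge n+3$, then every minimal filling of $Y$ is obtained from the minimal resolution by a sequence of rational blowdowns.
\end{cor}

Our proof of Theorem~\ref{thm1} keeps two ideas from \cite{CP2}: the blown-down plumbing lies over one point of $\CP^2$, and the theorem of Bhupal and Stipsicz \cite{BS} restricts its shape. Choi and Park go on to follow each arm of the plumbing through the blow-downs, to build a second cap, and to determine the arrangements of that cap. We replace these steps by a count.

The proof of Theorem~\ref{thm2} in \cite{CP2} sorts the fillings into three types. It rests on three surgery lemmas from \cite{CP1} and on the theorem of Bhupal and Ozbagci. We use none of these, nor the classification of fillings of lens spaces. Instead we run the sequence backwards. If $W$ is not the minimal resolution, we contract $M$ onto a toric surface blown up at one point. Shearing the fan then produces a filling of which $W$ is a rational blowdown, and this filling is automatically minimal.

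The shear is the familiar mutation of almost toric geometry and of toric degenerations \cite{Sy2,Ev,Il}. For lens spaces, the closest earlier simplification is the description of rational blowdowns by flips of triangulations in \cite{BOz2}. Our contraction of the extra arms into $L$ plays the role of the blow-ups of the central curve in the appendix of \cite{CP2}.

\begin{remark}
Choi and Park also show that Theorem~\ref{thm2} fails for $b=n+1$. In an appendix with Jeon, they apply it to Milnor fibers. We do not revisit these two results.
\end{remark}

\section{Preliminaries}

\subsection{Fillings and line arrangements}
Let $C_1,\dots,C_d$ be the components of $K$ that meet $L$. We call them, and their images in $\CP^2$, the \emph{lines}. The following standard consequence of McDuff's theorem \cite{McD} is obtained by blowing down $J$-holomorphic $(-1)$-spheres; see \cite[\S4]{Lis}, \cite[\S2]{BOn} and \cite[\S2]{St1}.

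\begin{thm}\label{blowdown}
Let $G\subset W$ be a possibly empty plumbing of symplectic spheres. Then $M$ is an iterated blow-up of $\CP^2$ away from a line $L$, such that the $C_i$ are proper transforms of symplectic lines and all other components of $K\cup G$ are proper transforms of exceptional spheres. The filling $W$ is minimal if and only if every exceptional class has nonzero product with some component of $K$.
\end{thm}

We call the blown-up points, including infinitely near ones, \emph{centers}. A center $x$ gives an exceptional class $e_x\in H_2(M)$ and an \emph{exceptional curve} $E_x\subset M$, the proper transform of its exceptional sphere. Put $l=[L]$. The lattice $l^\perp$ is negative definite with basis $\{e_x\}$, so the $\pm e_x$ are its only classes of square $-1$. We have
\[
[C_i]=l-\sum_{x\text{ on }C_i}e_x .
\]
Thus $C_i$ carries $1-C_i^2$ centers, two lines share exactly one center, and $N_S$ counts the classes $e_x$ that occur in at least three of the $[C_i]$.

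The \emph{homological data} of a minimal filling are the expressions of the components of $K$ in the basis $l,e_x$. They depend only on the lattice $H_2(M)$ together with the classes of these components. Indeed, the sign of $e_x$ can be recovered: among the components not orthogonal to $e_x$, one nearest to $L$ has product $+1$ with it.

\begin{lem}\label{count}
Consider a family of sets, any two of which share exactly one element. If $x$ belongs to three of them, then every member not containing $x$ has at least three elements.
\end{lem}

\begin{proof}
Such a member meets the three sets in three different elements.
\end{proof}

\subsection{Complex models}
The next theorem is also the starting point of \cite{CP2}.

\begin{thm}[Starkston {\cite[\S4, Propositions 4.1 and 4.2]{St2}}]\label{unique}
A minimal filling with $N_S\le1$ is determined by its homological data. It is the complement of a neighborhood of $K$ in an iterated blow-up of a complex line arrangement.
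\end{thm}

Conversely, suppose that $K$ is realized by curves in a smooth projective surface. After a deformation of the K\"ahler form near $K$, the complement of a suitable neighborhood of $K$ is a filling of $Y$ \cite{LiM}.

The minimal resolution has the following homological data \cite[proof of Theorem 3.1]{St2}. All lines pass through a center $P$, the curve $E_P$ is not in $K$, and no other center lies on two components of $K$. These conditions determine the data, because each component of an arm after the first must then come from a point of its predecessor.

\subsection{Rational blowdowns}
Let $C_{p,q}$ be the chain that resolves the singularity $\frac1{p^2}(1,pq-1)$, where $0<q<p$ are coprime. Its weights are at most $-2$, so its lattice contains no class of square $-1$.

Its boundary also bounds the rational homology ball $B_{p,q}$. This ball is $S^1\times D^3$ with one $2$-handle, attached along a simple closed curve on a Heegaard torus of $S^1\times S^2$. The curve runs $p$ times over the $1$-handle, its slope determines $q$, and the framing is one less than the torus framing \cite{LeM}. Every self-diffeomorphism of $\partial B_{p,q}$ extends over $B_{p,q}$, so the result of replacing $C_{p,q}$ by $B_{p,q}$ does not depend on the gluing \cite{FS,Par}. If the chain is symplectic, the replacement can be made symplectically \cite{Sy1}.

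\begin{thm}[Bhupal--Stipsicz {\cite[Theorem 1.6]{BS}}]\label{BS}
Let $G$ be a minimal negative definite star-shaped plumbing of spheres with at least four arms and central weight less than $-2$. If the canonical contact structure on $\partial G$ is filled by a symplectic rational homology ball, then the central weight is $-3$.
\end{thm}

\section{Proof of Theorem~\ref{thm1}}

The minimal resolution has $N_S\le1$, so it suffices to prove the following.

\begin{prop}
Let $W$ and $W'$ be minimal fillings, with arrangements $S$ and $S'$. If $W$ is the rational blowdown of $W'$ along $G$, then $N_S\le N_{S'}$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{blowdown} to $G\subset W'\subset M'$. Being connected, $G$ lies over a single point $P\in\CP^2$. Call an exceptional class $e_x$ of $M'$ \emph{old} if it has nonzero product with some component of $G$. In that case $x$ is $P$ or lies over $P$.

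Every other $e_x$ is represented in the complement of $G$. It therefore survives, up to sign, as an exceptional class of $M$, and its products with the $C_i$ are unchanged. Call the remaining exceptional classes of $M$ \emph{new}.

Let $A_i$ be the set of old classes occurring in $[C_i]\in H_2(M')$, and let $B_i$ be the set of new classes occurring in $[C_i]\in H_2(M)$. The products $C_i\cdot C_j$ are the same in $M$ and $M'$, so
\begin{equation}\label{AB}
|A_i\cap A_j|=|B_i\cap B_j|\qquad\text{for all $i,j$, including $i=j$.}
\end{equation}
Moreover $A_i\cap A_j\subset\{e_P\}$ for $i\ne j$, and $A_i=\emptyset$ if $C_i$ misses $P$.

If no new class lies in three of the $B_i$, we are done. Otherwise \eqref{AB} shows that $e_P$ is old and that $P$ is a multi-intersection point of $S'$. As $e_P$ does not survive, it suffices to show that only one new class lies in three of the $B_i$.

Suppose that two new classes do. The sets $B_i$ of the lines through $P$ pairwise share exactly one element, so at most one of them contains both classes. Hence at least five lines pass through $P$, and at least four of their sets $B_i$ omit one of the two classes. By Lemma~\ref{count} and \eqref{AB}, these four lines have $|A_i|\ge3$.

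The only exceptional curve not orthogonal to $e_P$ is $E_P$, so $E_P\subset G$. In $M'$ it has been separated from five lines, so $E_P^2\le-6$.

Now take one of the four lines, and let $P=x_0,x_1,x_2,\dots$ be its successive centers over $P$. For $t\ge1$, the only exceptional curves not orthogonal to $e_{x_t}$ are $E_{x_{t-1}}$ and $E_{x_t}$. Since $|A_i|\ge3$, some $e_{x_t}$ with $t\ge2$ is old. Hence $G$ has a component lying over the point $x_1$ of $E_P$. The four lines give four different points $x_1$, and $G$ is connected, so $E_P$ has at least four neighbors in $G$. It is therefore the central sphere of $G$, and $E_P^2\le-6$ contradicts Theorem~\ref{BS}.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

\subsection{A toric move}
Let $T$ be a smooth complete toric surface with boundary cycle $D_0,D_1,\dots,D_m$, and let $v_0,\dots,v_m$ be the primitive generators of the corresponding rays. Recall that $v_{j-1}+v_{j+1}=-(D_j^2)\,v_j$. Suppose that
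\begin{equation}\label{p}
p=|\det(v_0,v_k)|\ge2
\end{equation}
for some $k$. Let $\widetilde T$ be the blow-up of $T$ at a point of $D_k$ that lies on no other boundary curve. Let $D\subset\widetilde T$ be the proper transform of the chain $D_1\cup\dots\cup D_m$.

\begin{lem}\label{move}
There is a smooth complete toric surface $T'$ whose boundary contains a chain $D'$, with the same weights as $D$, such that the complement of a neighborhood of $D'$ is the plumbing of a boundary chain $G=C_{p,q}$. Rationally blowing down $G$ turns $(T',D')$ into a pair diffeomorphic to $(\widetilde T,D)$.
\end{lem}

\begin{proof}
Orient the plane so that $\det(v_j,v_{j+1})=1$. Put $\tau_t(v)=v+t\det(v_k,v)\,v_k$, and consider the cyclic sequence
\[
v_0,\ v_1,\ \dots,\ v_k,\ \tau_tv_{k+1},\ \dots,\ \tau_tv_m,\ \tau_tv_0\qquad(0\le t\le1).
\]
Consecutive vectors have determinant $1$, except that $\det(\tau_tv_0,v_0)=tp^2$. The sequence winds once around the origin for $t=0$, hence for all $t$. For $t=1$ it therefore defines a complete fan with one singular cone.

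In a suitable lattice basis, this cone is spanned by $u=(a,p)$ and $w=(a+p,p)$, with $a$ prime to $p$. Choose $0<q<p$ with $aq\equiv-1\pmod p$. Then $(w+(pq-1)u)/p^2$ is a lattice vector, so the singularity is $\frac1{p^2}(1,pq-1)$.

Let $T'$ be the minimal resolution, $G$ its exceptional chain, and $D'$ the chain given by $v_1,\dots,v_k,\tau_1v_{k+1},\dots,\tau_1v_m$. We have $v_{k-1}+\tau_1v_{k+1}=(1-D_k^2)\,v_k$, and the relations at the other components are unchanged. Thus $D'$ has the weights of $D$. Cut the moment polygon of $T'$ along an arc joining the edges of $v_0$ and $\tau_1v_0$. This splits $T'$ into the plumbings of $D'$ and of $G$.

In $T$, the complement of a neighborhood of $D_1\cup\dots\cup D_m$ is $S^1\times D^3$. The blow-up adds a $2$-handle to it along a meridian of $D_k$, with framing one less than the torus framing. This meridian is an orbit of the circle subgroup $v_k$. It lies on a Heegaard torus, namely an orbit of the compact torus, and runs $|\det(v_0,v_k)|=p$ times over the $1$-handle. So $\widetilde T$ is the union of the plumbing of $D$ and the ball $B_{p,q}$, as required.
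\end{proof}

\subsection{A ruling}
From now on $b\ge n+2$, and $W$ is minimal with $N_S\le1$. By Theorem~\ref{unique} we may take $M$ to be a complex surface. We choose each center to be general among the points lying on the required components of $K$. An exceptional curve that is not in $K$ is then never blown up. It is therefore \emph{free}, by which we mean a $(-1)$-curve that is not in $K$ and is disjoint from $L$. Free curves are pairwise disjoint, and each meets $K$ by minimality.

Some arm of $K$ is a single $(-1)$-sphere $C_*$. It carries two centers, and every other line passes through one of them. Of those that are points of $\CP^2$, let $P$ be one lying on the most lines. Since $N_S\le1$, at most one line misses $P$, and if one does then $d\ge3$.

The pencil through $P$ defines a ruling $M\to\CP^1$ with $L$ as a section. Every other component of $K$ lies in a fiber, with two possible exceptions: a line missing $P$, and the curve $E_P$. The two cannot both occur. Indeed, if a line misses $P$, then both centers on $C_*$ are points of $\CP^2$, so $E_P$ meets $C_*$ and is not in $K$. This leaves two types.
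\begin{itemize}
\item Type I: all components of $K$ other than $L$ lie in fibers.
\item Type II: exactly one component $H\ne L$ does not, and $H$ is a section.
\end{itemize}

We use three standard facts about ruled surfaces, all seen by following the blow-ups that create a fiber.
\begin{itemize}
\item A fiber is a tree, and it can be contracted onto any component that meets a section.
\item Given two disjoint sections, the components of a fiber off the path joining them can be contracted.
\item If all fibers are smooth except for two such paths, then the surface is toric. Its boundary consists of the two sections and the two paths.
\end{itemize}

\begin{lem}\label{model}
Suppose that $W$ is not the minimal resolution. Choose the complex model and the numbering of the arms suitably, and if necessary blow up $L\cap C_1$, adding the new curve $A$ to $K$. Then there is a birational morphism $\pi\colon M\to\widetilde T$ onto a surface as in Lemma~\ref{move}, with the following properties.
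\begin{enumerate}
\item It contracts only components of $K$ and free curves.
\item The image $\pi(K)$ consists of $D$ and possibly some smooth fibers. If such fibers occur, then a neighbor of $L$ in $D$ is also a smooth fiber.
\item The curve $L$ maps to a component of $D$ of square $\lambda\ge1$.
\item Each of $C_2,\dots,C_d$, and $A$ if present, maps to a point, to a neighbor of $L$ in $D$, or to one of the fibers in \textup{(2)}.
\end{enumerate}
\end{lem}

\subsection{Proof of Lemma~\ref{model} for type I}
Here all lines pass through $P$ and $E_P\not\subset K$. Since $W$ is not the minimal resolution, some center other than $P$ lies on two components of $K$. These lie in one fiber $\Phi_1$, say that of the first arm. Every exceptional curve over this center has multiplicity at least $2$ in $\Phi_1$. The last one created is a $(-1)$-curve $E$, which is not in $K$ and hence is free.

The fiber $\Phi_1$ consists of the first arm and of free curves, each meeting that arm once. In particular, $E$ meets a component $D_k$ of the same multiplicity $p\ge2$.

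Contract the free curves in $\Phi_1$. Contract every other fiber onto its component meeting $L$, and call the result $T$. What remains of $\Phi_1$ is a chain, obtained from $C_1$ by repeatedly blowing up either a corner or a point of the last component. Moving centers of the second kind onto the section $E_P$ does not change the homological data, so we may assume that $E_P$ meets the far end of the chain.

Now $T$ is toric. Its boundary consists of $L$, this chain, $D_0=E_P$, and the smooth fiber $C_*$. The multiplicity of $D_k$ in its fiber is $|\det(v_0,v_k)|$, so \eqref{p} holds. Leaving $E$ uncontracted gives $\widetilde T$, and (1)--(4) hold with $\lambda=1$. \qed

\subsection{Proof of Lemma~\ref{model} for type II}
Let $H$ belong to the first arm. If $H=C_1$, blow up $L\cap C_1$ and insert the new curve $A$ at the start of that arm. Now $L$ and $H$ are disjoint sections. The first arm consists of a nonempty chain $R$ joining $L$ to $H$, then $H$, and then a possibly empty chain $R'$. The chain $R$ lies in a fiber $\Phi_1$, which contains no other component of $K$.

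\emph{The rest of $\Phi_1$ consists of disjoint $(-1)$-curves attached to $R$, and there is at least one.} If $H=E_P$, the other components are free, and one exists because all components of $R$ have square at most $-2$. If $H=C_1$, the fiber through $L\cap C_1$ was smooth, since any further component would be a free curve missing $K$. So $\Phi_1$ consists of $A$ and one more $(-1)$-curve. In either case, let $E$ be one of these $(-1)$-curves, and let $D_k$ be the component of $R$ that it meets.

The other arms, which include $C_*$, lie in distinct fibers. Let $\Phi_2$ be one of these fibers, chosen to contain $R'$ if any of them does, and number its arm as the second. The part of $K$ in $\Phi_2$ consists of the second arm and possibly $R'$, and all other components of $\Phi_2$ are free. Hence the path from $L$ to $H$ in $\Phi_2$ starts with $C_2$ and contains exactly one curve $D_0$ that is not in $K$.

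Contract the fibers as follows.
\begin{itemize}
\item In $\Phi_1$ and $\Phi_2$, contract everything off the path from $L$ to $H$.
\item Contract the fiber of each remaining arm onto its component meeting $H$. This component is not in $K$, by the choice of $\Phi_2$. So the whole arm goes to a point of $L$, and $L^2$ increases.
\item Contract every other fiber onto its component meeting $L$.
\end{itemize}
The result is a toric surface $T$, and the image of $K$ is its whole boundary except $D_0$. Leaving $E$ uncontracted gives $\widetilde T$, and (1), (2) and (4) hold. For (3), let $\lambda$ be the square of $L$ in $T$. If $H=E_P$, then $\lambda\ge1$, because contractions cannot lower $L^2$. If $H=C_1$, then $L^2=0$ after the extra blow-up, and $d-2\ge1$ arms are contracted into $L$. Again $\lambda\ge1$.

It remains to check \eqref{p}. Choose a basis in which $L$, $H$, the first component of $R$, and $C_2$ have the rays $(0,1)$, $(0,-1)$, $(1,0)$ and $(-1,-\lambda)$ respectively. Since $D_k\subset R$, and $D_0$ lies strictly between $C_2$ and $H$, we have
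\[
v_k=x(1,0)+y(0,-1),\qquad v_0=x'(-1,-\lambda)+y'(0,-1)
\]
for integers $x,x',y'\ge1$ and $y\ge0$. Therefore
\[
|\det(v_0,v_k)|=\lambda xx'+xy'+x'y\ge2. \qed
\]

\subsection{Undoing a rational blowdown}

\begin{prop}\label{step}
If $W$ is not the minimal resolution, then $W$ is the rational blowdown, along a chain $C_{p,q}$, of a minimal filling $W'$ with $N_{S'}\le1$.
\end{prop}

\begin{proof}
Take $\pi\colon M\to\widetilde T$ from Lemma~\ref{model}, and $T'\supset D'\cup G$ from Lemma~\ref{move}. If $\pi(K)$ contains smooth fibers besides $D$, add to $D'$ the same number of nearby parallel copies of the corresponding $0$-curve. The resulting configuration in $T'$ is a copy of $\pi(K)$, disjoint from $G$.

By (1), $\pi$ is a sequence of blow-ups over points of $\pi(K)$. Perform the same blow-ups over the copy, obtaining $\pi'\colon M'\to T'$. Then $M'$ contains $K$ and, disjoint from it, $G$. Let $W'\supset G$ be the complement of a concave neighborhood of $K$. If $A$ is present, we blow it down before forming $W'$, and we pull homology classes back to $M'$.

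\emph{The rational blowdown of $W'$ along $G$ is $W$.} The blow-ups take place away from $G$. By Lemma~\ref{move}, the rational blowdown of $M'$ is therefore $\widetilde T$ blown up as many times as $M$. Each component of $K$ has the same expression as in $M$ in terms of the components of $D$ and the exceptional classes of $\pi$. So the blown-down filling is minimal and has the homological data of $W$. It equals $W$ by Theorem~\ref{unique}.

\emph{The filling $W'$ is minimal.} Suppose that a class $e$ of square $-1$ is orthogonal to $K$. The copies of the free curves contracted by $\pi$ have classes of square $-1$ in $l^\perp$. These differ from $\pm e$, because the curves meet $K$, so they are orthogonal to $e$. By (1), $e$ is thus orthogonal to every curve contracted by $\pi'$, and so it is pulled back from $T'$. There it is orthogonal to $D'$, so it lies in the lattice of $G$. But that lattice has no class of square $-1$.

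\emph{We have $N_{S'}\le1$.} By (3), we can write the rays of $L$ and its two neighbors in $T'$ as $(0,1)$, $(1,0)$ and $(-1,-\lambda)$, with $\lambda\ge1$. The fan has further rays, and every nontrivial smooth subdivision of the cone spanned by $(1,0)$ and $(-1,-\lambda)$ contains $(0,-1)$. Projection to the first coordinate therefore defines a ruling of $T'$, in which $L$ is a section and its neighbors lie in fibers.

Let $F$ be the fiber class, pulled back to $M'$. By (4), $F$ is orthogonal to $C_2,\dots,C_d$, and to $A$ if present. Since $F^2=0$ and $F\cdot l=1$, we have $F=l\pm e_x$ for some center $x$. Then $F\cdot C_i=0$ forces $x$ to lie on $C_i$ for every $i\ge2$. So all lines but at most one are concurrent, and $N_{S'}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Apply Proposition~\ref{step} repeatedly. Each application increases $b_2$ of the filling. However, $b_2$ is bounded on minimal fillings, because every exceptional class occurs in some component of $K$ and the squares of these components are fixed. So the process stops, and it can stop only at the minimal resolution.
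\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $b\ge n+3$, then two of the lines carry only two centers each. By Lemma~\ref{count}, both pass through every multi-intersection point. Hence $N_S\le1$, and Theorem~\ref{thm2} applies.
\end{proof}

\begin{thebibliography}{BOz2}

\bibitem[BOn]{BOn} M.~Bhupal and K.~Ono, \emph{Symplectic fillings of links of quotient surface singularities}, Nagoya Math. J. \textbf{207} (2012), 1--45.

\bibitem[BOz1]{BOz1} M.~Bhupal and B.~Ozbagci, \emph{Symplectic fillings of lens spaces as Lefschetz fibrations}, J. Eur. Math. Soc. \textbf{18} (2016), 1515--1535.

\bibitem[BOz2]{BOz2} M.~Bhupal and B.~Ozbagci, \emph{Rational blowdown graphs for symplectic fillings of lens spaces}, arXiv:2209.03193.

\bibitem[BS]{BS} M.~Bhupal and A.~Stipsicz, \emph{Weighted homogeneous singularities and rational homology disk smoothings}, Amer. J. Math. \textbf{133} (2011), 1259--1297.

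\bibitem[CP1]{CP1} H.~Choi and J.~Park, \emph{On symplectic fillings of small Seifert $3$-manifolds}, arXiv:1904.04955.

\bibitem[CP2]{CP2} H.~Choi and J.~Park, \emph{A topological characterization of symplectic fillings of Seifert $3$-manifolds}, with an appendix joint with J.~Jeon, arXiv:2207.12663.

\bibitem[Ev]{Ev} J.~D.~Evans, \emph{Lectures on Lagrangian torus fibrations}, Cambridge University Press, 2023.

\bibitem[FS]{FS} R.~Fintushel and R.~Stern, \emph{Rational blowdowns of smooth $4$-manifolds}, J. Differential Geom. \textbf{46} (1997), 181--235.

\bibitem[Il]{Il} N.~Ilten, \emph{Mutations of Laurent polynomials and flat families with toric fibers}, SIGMA \textbf{8} (2012), 047.

\bibitem[LeM]{LeM} Y.~Lekili and M.~Maydanskiy, \emph{The symplectic topology of some rational homology balls}, Comment. Math. Helv. \textbf{89} (2014), 571--596.

\bibitem[LiM]{LiM} T.-J.~Li and C.~Y.~Mak, \emph{Symplectic divisorial capping in dimension $4$}, J. Symplectic Geom. \textbf{17} (2019); arXiv:1407.0564.

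\bibitem[Lis]{Lis} P.~Lisca, \emph{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. \textbf{360} (2008), 765--799.

\bibitem[McD]{McD} D.~McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem[Par]{Par} J.~Park, \emph{Seiberg--Witten invariants of generalised rational blow-downs}, Bull. Austral. Math. Soc. \textbf{56} (1997), 363--384.

\bibitem[St1]{St1} L.~Starkston, \emph{Symplectic fillings of Seifert fibered spaces}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5971--6016.

\bibitem[St2]{St2} L.~Starkston, \emph{Comparing star surgery to rational blow-down}, J. G\"okova Geom. Topol.; arXiv:1407.3293.

\bibitem[SSW]{SSW} A.~Stipsicz, Z.~Szab\'o and J.~Wahl, \emph{Rational blowdowns and smoothings of surface singularities}, J. Topol. \textbf{1} (2008), 477--517.

\bibitem[Sy1]{Sy1} M.~Symington, \emph{Generalized symplectic rational blowdowns}, Algebr. Geom. Topol. \textbf{1} (2001), 503--518.

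\bibitem[Sy2]{Sy2} M.~Symington, \emph{Four dimensions from two in symplectic topology}, Proc. Sympos. Pure Math. \textbf{71}, Amer. Math. Soc., 2003, 153--208.

\end{thebibliography}

\end{document}
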